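\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{Lines and linear spaces on lacunary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Segre's line counting problem for smooth surfaces of degree~$d$ given by
a lacunary equation, for example by one with at most $\sqrt d/10$ monomials.
Such a surface has at most $3d^2$ lines, only the Fermat surface attains this
bound, and the next largest value is $3d^2-4d$. We also list the lacunary surfaces
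with at least $2.99\,d^2$ lines. In every even dimension $2m\ge4$, we obtain the
sharp bound $(2m+1)!!\,d^{m+1}$ for the number of $m$-planes on a smooth lacunary
hypersurface and show that the Fermat hypersurface is the only one that comes
close to it.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

All varieties in this paper are complex.

\subsection{Motivation}
A smooth cubic surface has $27$ lines, and a smooth quartic has at most $64$,
see \cite{Segre,RS64,DIS}. For $d\ge5$, the published upper bounds for the number
of lines on a smooth surface of degree~$d$ in~$\PP^3$ are far from the examples.
They are $127$ for quintics (Rams--Sch\"utt \cite{RS}) and $11d^2-30d+18$ in
general (Bauer--Rams \cite{BR}). The Fermat surface has $3d^2$ lines, and surfaces
with more lines have been found in a few sporadic degrees only, see
\cite{CHM,BS,YZ}. Thus, one asks whether $3d^2$ is the maximum for all large~$d$.

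Sharp answers are available for two classes of surfaces. For those of the form
$\varphi(x_1,x_2)=\psi(x_3,x_4)$, the maximum is $3d^2$ unless $d=4,6,8,12,20$
(Caporaso--Harris--Mazur \cite{CHM}, Boissi\`ere--Sarti \cite{BS}). For the cyclic
coverings $x_4^d=f(x_1,x_2,x_3)$, it is $3d^2$, see \cite{BS}. In both cases the
surface has an automorphism of order~$d$, and the count reduces to a question
about points on a line or flexes of a plane curve.

The same question can be asked about $m$-planes on a smooth hypersurface of
dimension~$2m$. The Fermat hypersurface has $(2m+1)!!\,d^{m+1}$ of them, and it is
extremal among cubic fourfolds (Degtyarev--Itenberg--Ottem \cite{DIO}).

We answer both questions for \emph{lacunary} hypersurfaces, i.e., those whose
equation consists of few groups of monomials that are close to each other. No
symmetry is assumed, and the groups may be located anywhere. We do not settle the
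problem for arbitrary hypersurfaces, nor do we improve the general upper bounds.

\subsection{Main results}
Lacunarity is measured as follows.

\begin{definition}\label{def.weight}
A \emph{presentation} of a form~$F$ of degree~$d$ is an expression
\begin{equation}\label{eq.presentation}
F=\mu_1P_1+\dots+\mu_tP_t,
\end{equation}
where $P_j\ne0$ is a form of degree~$k_j$ and $\mu_j$ is a monomial of degree
$d-k_j$. Its \emph{weight} is $t^2+k_1+\dots+k_t$. The \emph{weight} $w(X)$ of a
hypersurface~$X$ is the least weight of a presentation of its equation, over all
systems of linear coordinates.
\end{definition}

We denote by $N(X)$ the number of linear subspaces of dimension $\frac12\dim X$
in~$X$. The surfaces that come next to the Fermat surface belong to the family
\begin{equation}\label{eq.Yab}
Y_{a,b}\colon\quad
(x_1x_2+ax_3x_4)(x_1^{d-2}+x_2^{d-2})+(x_3x_4+bx_1x_2)(x_3^{d-2}+x_4^{d-2})=0.
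\end{equation}

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $X\subset\PP^3$ be a smooth surface of degree $d\ge100\,w(X)$. Then, up to
projective equivalence, the following holds.
\begin{enumerate}
\item One has $N(X)\le3d^2$, with equality only for the Fermat surface.
\item If $X$ is not the Fermat surface, then $N(X)\le3d^2-4d$, with equality if
and only if $X=Y_{0,0}$.
\item If $N(X)\ge2.99\,d^2$, then $X$ is the Fermat surface or one of the
surfaces~$Y_{a,b}$.
\end{enumerate}
\end{theorem}

\begin{example}
Theorem~\ref{th.main} applies to all smooth surfaces whose equation has at most
$\sqrt d/10$ monomials. It also applies to all smooth surfaces
\[
x_1^{d-k}P_1+x_2^{d-k}P_2+x_3^{d-k}P_3+x_4^{d-k}P_4=0,\qquad
\deg P_i=k\le d/400-4.
\]
For the largest~$k$, the number of parameters in this family grows as~$d^3$, like
that of all surfaces of degree~$d$. For the two classes treated in \cite{CHM,BS},
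it grows as $d$ and~$d^2$, respectively.
\end{example}

\begin{remark}
Some lower bound on~$d$ is needed. For $d=6$, the surface $Y_{0,0}$ has $180$
lines, see \cite{BS}, and the surface of degree~$10$ with $356$ lines found by
Yu and Zhu \cite{YZ} is, up to rescaling, a member of~\eqref{eq.Yab}. The
characteristic matters as well: in characteristic~$p$, the Fermat surface of
degree $p^e+1$ has about $d^4$ lines, see \cite{PRS}.
\end{remark}

The classification part of Theorem~\ref{th.main} rests on a rigidity statement
that holds for all smooth surfaces, lacunary or not.

\begin{theorem}[see \S\ref{proof.rigid}]\label{th.rigid}
Let $X\subset\PP^3$ be a smooth surface of degree~$d$, and let $h$ be a positive
integer with $7h<d$. Assume that, for each pair of opposite edges of a
tetrahedron, at least $d(d-h)$ lines of~$X$ meet both edges. Then $X$ is
projectively equivalent to the Fermat surface or to one of the surfaces~$Y_{a,b}$.
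\end{theorem}

In higher dimension the family~\eqref{eq.Yab} has no counterpart, and the gap
below the maximum is of the same order as the maximum itself.

\begin{theorem}[see \S\ref{proof.high}]\label{th.high}
For each $n\ge3$ there is a constant $C_n$ with the following property. Let
$X\subset\PP^{2n-1}$ be a smooth hypersurface of degree $d\ge C_n\,w(X)^n$. Then
either $X$ is projectively equivalent to the Fermat hypersurface and
$N(X)=(2n-1)!!\,d^n$, or
\[
N(X)<\Bigl((2n-1)!!-\frac1{6n\,2^n}\Bigr)d^n.
\]
\end{theorem}

\subsection{Contents of the paper}
In \S\ref{S.prelim} we introduce the \emph{standard} linear spaces, which are
joins of points on coordinate lines, and prepare the tools. The first tool is a
Wronskian estimate. It is a variant of the theorem of Brownawell--Masser \cite{BM}
and Voloch \cite{Voloch}. Its use for splitting an equation into subsums goes back
to Green \cite{Green} and Siu--Yeung \cite{SY} in the study of hyperbolicity, and
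a similar gap argument is used in \cite{CGKPS} to factor lacunary polynomials.
The second tool, Lemma~\ref{lem.ratio}, turns an abundance of standard spaces into
functional equations for the parts of~$F$.

Surfaces are treated in \S\ref{S.surfaces}, where we prove
Theorems~\ref{th.rigid} and~\ref{th.main}. Theorem~\ref{th.high} is proved in
\S\ref{S.high}.

\section{Preliminaries}\label{S.prelim}

\subsection{Common notation}\label{s.notation}
Throughout, $n\ge2$ and $X=\{F=0\}\subset\PP^{2n-1}$ is a smooth hypersurface of
degree $d\ge3$, with coordinates $x_1,\dots,x_{2n}$. A \emph{plane} is a linear
subspace of dimension $n-1$; thus, planes are lines if $n=2$. The number $N(X)$ of
planes in~$X$ is finite, see Starr's appendix to \cite{BH}. The form~$F$ is
irreducible and, since no coordinate point is a singular point of~$X$,
\begin{equation}\label{eq.smooth}
\text{for each $i$, the form $F$ has a monomial divisible by $x_i^{d-1}$.}
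\end{equation}

Let $\Lambda$ be a plane. Consider the indices~$i$ such that $x_i|_\Lambda\ne0$,
and call two of them equivalent if the two coordinates are proportional
on~$\Lambda$. The equivalence classes are the \emph{blocks} of~$\Lambda$. There
are at least~$n$ blocks. We say that $\Lambda$ is \emph{standard} if its blocks
form a \emph{matching}, i.e., a partition of $\{1,\dots,2n\}$ into pairs. There
are $(2n-1)!!$ matchings.

A matching~$\pi$ defines $n$ coordinate lines $\ell_1,\dots,\ell_n$ and a torus
$T_\pi=(\C^*)^n$, whose $\nu$-th factor scales both coordinates of the $\nu$-th
pair. Let
\[
F=\sum_sF_s,\qquad s=(s_1,\dots,s_n),\quad s_1+\dots+s_n=d,
\]
be the decomposition of~$F$ into its multihomogeneous \emph{pieces}, and put
\[
Z_\pi:=\{F_s=0\text{ for all }s\}\subset\ell_1\times\dots\times\ell_n.
\]
The points of~$Z_\pi$ correspond to the planes in~$X$ that meet all lines
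$\ell_\nu$. Hence, $Z_\pi$ is finite, and each standard plane in~$X$ is
represented in one of the sets~$Z_\pi$.

We choose a general affine coordinate $\lambda_\nu$ on each~$\ell_\nu$. Then
$Z_\pi\subset\C^n$, and each piece $F_s\ne0$ becomes a polynomial of degree~$d$
that contains the monomial~$\lambda^s$ and all of whose monomials
divide~$\lambda^s$.

\subsection{B\'ezout's inequalities}

\begin{lemma}\label{lem.Bezout}
Let $Z$ be the set of isolated common zeros of a collection of polynomials.
\begin{enumerate}
\item If the polynomials have degree at most~$d$ on~$\C^q$, then $|Z|\le d^q$, and
a hypersurface of degree~$\delta$ contains at most $\delta d^{q-1}$ points of~$Z$.
\item If they have bidegree at most $(d,D)$ on $\C^q\times\C^p$, then
$|Z|\le\binom{p+q}{p}d^qD^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the ambient space or the given hypersurface. By Bertini's theorem,
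$\dim V$ general linear combinations of the polynomials have finitely many common
zeros on~$V$ outside the zero set of the collection. Hence, the points of
$Z\cap V$ are isolated solutions of this square system, and B\'ezout's theorem
applies, see \cite[\S\S\,12.2, 12.3]{Fulton}.
\end{proof}

In particular, for each matching~$\pi$,
\begin{equation}\label{eq.Z}
|Z_\pi|\le d^n.
\end{equation}

\subsection{Clusters}\label{s.clusters}
Fix a presentation~\eqref{eq.presentation} of weight~$w$. For
$B\subset\{1,\dots,t\}$, put
\[
w(B):=|B|^2+\sum_{j\in B}k_j.
\]
The sum of the numbers $w(B)$ over pairwise disjoint sets~$B$ is at most~$w$.
For a set~$I$ of indices of coordinates, let $e_j(I)$ be the degree of~$\mu_j$ in
the variables $x_i$, $i\in I$.

\begin{definition}
Let $\cI$ be a collection of subsets of $\{1,\dots,2n\}$. A set
$B\subset\{1,\dots,t\}$ is \emph{$\cI$-tight} if
\[
|e_j(I)-e_{j'}(I)|\le(n-1)\,w(B)\quad\text{for all $j,j'\in B$ and $I\in\cI$}.
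\]
The \emph{$\cI$-clusters} are the classes of the equivalence relation generated by
belonging to a common $\cI$-tight set. For a cluster~$C$, we put
$G_C:=\sum_{j\in C}\mu_jP_j$.
\end{definition}

Join two elements $j,j'$ of a cluster by a shortest chain of tight sets. The sets
in odd positions are pairwise disjoint, and so are those in even positions.
Therefore,
\begin{equation}\label{eq.spread}
|e_j(I)-e_{j'}(I)|\le2(n-1)w\quad\text{for all $I\in\cI$}.
\end{equation}

\begin{lemma}\label{lem.cluster}
Let $\Lambda\subset X$ be a plane, and let $\cI$ consist of some of its blocks.
Then $G_C|_\Lambda=0$ for each $\cI$-cluster~$C$.
\end{lemma}

\begin{proof}
It suffices to show that $G_C$ vanishes on a general line $L\subset\Lambda$. The
coordinates in a block~$I$ vanish at one point $p_I\in L$. These points are
distinct, and their number is $r\le2n$. Choose an affine coordinate on~$L$ in
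which all $p_I$ are finite, and regard $u_j:=(\mu_jP_j)|_L$ as polynomials of
degree at most~$d$. We disregard the indices~$j$ with $u_j=0$. For the others,
$\sum_Ie_j(I)=d-k_j$, the sum running over all blocks.

Let $\{u_j\}_{j\in B}$ be a minimal linearly dependent set, $|B|=\rho+1$. We claim
that $B$ is tight. Up to a non-zero constant, any $\rho$ of these polynomials have
the same Wronskian $W\ne0$, and $\deg W\le\rho d-2\binom\rho2$. Put
$b_I:=\min_{j\in B}e_j(I)$. Omitting an index at which this minimum is attained,
we obtain
\[
\operatorname{ord}_{p_I}W\ge\sum_{j\in B}e_j(I)-b_I-\binom\rho2.
\]
Summation over all blocks gives
\[
(\rho+1)d-\sum_{j\in B}k_j-\sum_Ib_I-r\binom\rho2\le\rho d-2\binom\rho2,
\]
that is,
\[
d-\sum_Ib_I\le\sum_{j\in B}k_j+(r-2)\binom\rho2\le(n-1)\,w(B).
\]
For a fixed $j\in B$, the differences $e_j(I)-b_I$ are non-negative and their sum
is at most $d-\sum_Ib_I$. This proves the claim.

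Thus, no minimal dependent set meets both $C$ and its complement. It follows that
the spans of $\{u_j\}_{j\in C}$ and $\{u_j\}_{j\notin C}$ intersect trivially.
Since $\sum_ju_j=0$, we conclude that $G_C|_L=0$.
\end{proof}

\begin{corollary}\label{cor.singleton}
Assume that the presentation has the least weight $w=w(X)$ and that
$\delta:=(2n-1)w+1<d$. Then, for each~$i$, there is a form $Q_i\ne0$ of
degree~$\delta$ vanishing on all planes in~$X$ that have $\{i\}$ as a block.
\end{corollary}

\begin{proof}
By~\eqref{eq.smooth}, there is an index~$j$ with $e_j(\{i\})\ge d-1-w$. Let $C$ be
its cluster for $\cI=\{\{i\}\}$. By~\eqref{eq.spread}, we have
$G_C=x_i^{d-\delta}Q_i$ for a form~$Q_i$, and $G_C\ne0$ by the minimality of the
presentation. It remains to apply Lemma~\ref{lem.cluster}.
\end{proof}

\begin{example}\label{ex.Fermat}
Let $F=\sum_ix_i^d$ and $d>4n^2(n-1)$. For $\cI=\{\{i\}\}$, the term $x_i^d$ is a
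cluster by itself. Hence, no plane in~$X$ has a one-element block. As there are at
least~$n$ blocks, all planes are standard, and we recover the classical count
$N(X)=(2n-1)!!\,d^n$.
\end{example}

\subsection{Functional equations}
The next lemma concerns equations concentrated near the vertices of the Newton
simplex.

\begin{lemma}\label{lem.ratio}
Assume that
\begin{equation}\label{eq.vertices}
F=X_1+\dots+X_{2n},\qquad X_i=x_i^{d-\kappa}R_i,\quad\deg R_i=\kappa<d/2.
\end{equation}
Then the forms $X_i$ are non-zero and have no common factor. If
$|Z_\pi|>2\kappa d^{n-1}$ for a matching~$\pi$, then the ratio $X_i/X_j$ is
$T_\pi$-invariant for each pair $\{i,j\}\in\pi$.
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{eq.smooth} and the irreducibility of~$F$.

Let $\{i,j\}$ be the $\nu$-th pair of~$\pi$. The pieces $F_s$ with
$s_\nu\ge d-\kappa$ are exactly the pieces of $X_i+X_j$. They have the form
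\[
F_s=x_i^{d-\kappa}R_{i,s}+x_j^{d-\kappa}R_{j,s},\qquad
\text{where }\sum_sR_{i,s}=R_i,\quad\sum_sR_{j,s}=R_j.
\]
Since $x_i$ and $x_j$ have no common zero on~$\ell_\nu$, each determinant
\[
R_{i,s}R_{j,s'}-R_{j,s}R_{i,s'}
\]
vanishes on~$Z_\pi$. It is multihomogeneous of total degree $2\kappa$; hence, by
Lemma~\ref{lem.Bezout}(1), it vanishes identically. Fix $s'$ with $R_{j,s'}\ne0$
and sum over~$s$. We obtain
\[
\frac{X_i}{X_j}=\frac{x_i^{d-\kappa}R_{i,s'}}{x_j^{d-\kappa}R_{j,s'}},
\]
which is a ratio of two forms of the same multidegree.
\end{proof}

\section{Lines on surfaces}\label{S.surfaces}

In this section $n=2$. The three matchings $12|34$, $13|24$, $14|23$ correspond to
the pairs of opposite edges of the coordinate tetrahedron. Given one of them, we
write $F_s$ for the piece of bidegree $(s,d-s)$.

\subsection{Transversals of two skew lines}

\begin{lemma}\label{lem.piece}
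If $F_s\ne0$, then $|Z_\pi|\le d^2-s(d-1-s)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the largest index with $F_\sigma\ne0$; by~\eqref{eq.smooth}, we
have $\sigma\ge d-1$. Let $\Phi$ be the greatest common divisor of the pieces
$F_{s'}$ with $s'\ge s$.

Consider an irreducible factor~$G$ of $F_\sigma$, of bidegree $(p,q)$. As $Z_\pi$
is finite, $G$ does not divide some piece $F_{s'}$. Hence, the curve $\{G=0\}$
contains at most
\[
p(d-s')+qs'\le p(d-s')+qd
\]
points of~$Z_\pi$. If $G$ does not divide~$\Phi$, we can take $s'\ge s$.

Let $p_0$ (resp.\ $p_1$) be the sum of the degrees~$p$ over the distinct
factors~$G$ that divide (resp.\ do not divide)~$\Phi$. Then $p_0\le s$,
$p_0+p_1\le\sigma$, and the sum of all degrees~$q$ is at most $d-\sigma$. Thus,
\[
|Z_\pi|\le dp_0+(d-s)p_1+d(d-\sigma)\le s^2+(d-s)\sigma+d(d-\sigma)
 =d^2-s(\sigma-s).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th.rigid}}\label{proof.rigid}
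Take the given tetrahedron for the coordinate one, so that $|Z_\pi|\ge d(d-h)$ for
all three matchings.

\smallskip\noindent
\emph{Step 1: the monomials of~$F$ are close to the vertices.}
If $F_s\ne0$, Lemma~\ref{lem.piece} gives $s(d-1-s)\le dh$. On the other hand, for
$2h\le s\le d-1-2h$ we have
\[
s(d-1-s)\ge2h(d-1-2h)>dh,
\]
since $d>4h+2$. Therefore, $s\le2h$ or $d-s\le2h$.

Thus, given a monomial of~$F$, each of the three matchings has a pair of variables
in which its degree is at most $2h$. These three pairs cannot cover all four
variables, as $d>6h$. Hence, they are the three pairs avoiding some
variable~$x_i$, and the monomial is divisible by $x_i^{d-3h}$. We conclude that
$F$ is as in~\eqref{eq.vertices} with $\kappa=3h$. Since $d(d-h)>6hd$,
Lemma~\ref{lem.ratio} applies to all matchings:
\begin{equation}\label{eq.invariant}
X_i/X_j\ \text{is invariant under }T_{ij|kl}\quad\text{whenever }
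\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}

\smallskip\noindent
\emph{Step 2: separation of variables.}
Substitute
\[
x_1=\tau_1\tau_2\tau_3,\quad x_2=\tau_1,\quad x_3=\tau_2,\quad x_4=\tau_3.
\]
This is an unramified double covering of the open torus of~$\PP^3$, so that the
$X_i$ have no common factor in the ring of Laurent polynomials in~$\tau$. Besides,
distinct monomials of degree~$d$ remain distinct. By~\eqref{eq.invariant},
\begin{itemize}
\item $X_2/X_1$ and $X_4/X_3$ do not depend on~$\tau_1$,
\item $X_3/X_1$ and $X_4/X_2$ do not depend on~$\tau_2$,
\item $X_4/X_1$ and $X_3/X_2$ do not depend on~$\tau_3$.
\end{itemize}
Below, $r_j$ is a rational function of~$\tau_j$ only. Fixing a general value
of~$\tau_1$ in the identity $X_2/X_1=(X_2/X_3)(X_3/X_1)$, we find that
$X_2/X_1=r_2r_3$. The function $X_3/(X_1r_3)=r_2X_3/X_2$ depends on neither
$\tau_2$ nor~$\tau_3$; call it~$r_1$. Finally, $X_4/(X_1r_1r_2)$ depends on none of
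the three variables, and we can rescale the $r_j$ to make it equal to~$1$.
Writing $r_j=g_j/f_j$ in lowest terms, we arrive at
\[
(X_1,X_2,X_3,X_4)=G\cdot(f_1f_2f_3,\ f_1g_2g_3,\ g_1f_2g_3,\ g_1g_2f_3)
\]
for a rational function~$G$. Neither of the two quadruples has a common factor;
hence, $G$ is a constant times a monomial. It follows that \emph{the set of
$\tau$-exponents of each $X_i$ is a product of three sets of integers}.

\smallskip\noindent
\emph{Step 3: each $X_i$ has at most two terms.}
Two monomials of degree~$d$ that differ only in the exponent of~$\tau_1$ differ by
a power of $x_1x_2/x_3x_4$. For $\tau_2$ and $\tau_3$, the corresponding ratios are
$x_1x_3/x_2x_4$ and $x_1x_4/x_2x_3$. By~\eqref{eq.smooth}, the form $X_i$ contains
$x_i^d$ or $x_i^{d-1}x_j$ for some $j\ne i$. Multiplying $x_i^d$ by a non-zero
power of one of the three ratios always produces a negative exponent. For
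$x_i^{d-1}x_j$, the only such product without negative exponents is
$x_i^{d-2}x_kx_l$. Hence, by Step~2, either
\[
X_i=c\,x_i^d\qquad\text{or}\qquad X_i=x_i^{d-2}(c\,x_ix_j+c'x_kx_l),
\]
where $c\ne0$. In the latter case we call $j$ the \emph{partner} of~$i$.

\smallskip\noindent
\emph{Step 4: the two families.}
By~\eqref{eq.invariant}, the monomials of $X_i$ and those of $X_j$ have the same
set of degrees in the pair of variables $x_k,x_l$.

Assume that, say, $X_4=c\,x_4^d$. Then each of $X_1,X_2,X_3$ is a multiple of
$x_i^d$ or of $x_i^{d-1}x_4$, and all three are of the same kind. As $F$ is not
divisible by~$x_4$, the surface is the Fermat one.

Otherwise, each index has a partner; let $2$ be that of~$1$. The monomials
of~$X_1$ have even degrees in $x_3,x_4$. The same is then true of~$X_2$, so that
the partner of~$2$ is~$1$. Comparing $X_3$ with $X_1$ and~$X_2$, we see that it has
degree~$1$ both in $x_2,x_4$ and in $x_1,x_4$. Hence, the partner of~$3$ is~$4$
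and, likewise, that of~$4$ is~$3$. Since $x_1x_2$ and $x_3x_4$ have distinct
bidegrees for $T_{12|34}$, condition~\eqref{eq.invariant} implies that the
quadratic factors of $X_1$ and $X_2$ are proportional, and so are those of $X_3$
and~$X_4$. A rescaling of the coordinates brings $F$ to the
form~\eqref{eq.Yab}.
\qed

\subsection{The surfaces $Y_{a,b}$}
The surface $Y_{0,0}$ was studied in \cite{BS}.

\begin{lemma}\label{lem.Yab}
Let $Y_{a,b}$ be smooth and $d\ge27$. If $z\in\{0,1,2\}$ is the number of zeros
among $a,b$, then
\[
N(Y_{a,b})\le3d^2-8d+8+2z(d-2).
\]
Moreover, $N(Y_{0,0})=3d^2-4d$.
\end{lemma}

\begin{proof}
Put $e:=d-2$, $u:=x_1x_2$, and $v:=x_3x_4$. As the surface is irreducible,
$ab\ne1$.

The section by the plane $x_1=0$ is $x_3x_4(ax_2^e+x_3^e+x_4^e)=0$. It contains two
edges and, if $a=0$, another $e$ lines. The other coordinate planes are similar,
and together they contain $4+2ze$ lines. From now on, let $L$ be a line on
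$Y_{a,b}$ that is not in a coordinate plane.

Assume that $L$ has a one-element block, say $\{1\}$. Equation~\eqref{eq.Yab} is a
presentation of weight~$24$ with $\mu_i=x_i^e$. Since $e>24$, the first term is a
cluster by itself for $\cI=\{\{1\}\}$, and Lemma~\ref{lem.cluster} gives $u+av=0$
on~$L$. Then $v+bu=(1-ab)v\ne0$ on~$L$, so that $x_3^e+x_4^e=0$ and $x_3,x_4$ are
proportional on~$L$. Now, $x_1x_2=-ax_3x_4$ makes all four coordinates
proportional, which is absurd. Thus, $L$ is standard.

The standard lines of type $12|34$ are given by $x_1^e+x_2^e=x_3^e+x_4^e=0$; there
are $e^2$ of them. A standard line of type $13|24$ has the form $x_3=\alpha x_1$,
$x_4=\beta x_2$. With $\theta:=\alpha\beta\ne0$, it lies on the surface if and only
if
\[
(\theta+b)\alpha^e=(\theta+b)\beta^e=-(1+a\theta).
\]
Here $\theta+b\ne0$, as $ab\ne1$. Hence, $\theta$ is a root of the polynomial
$\theta^e(\theta+b)^2-(1+a\theta)^2$ of degree~$d$, and each root gives at most $e$
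lines. If $a=b=0$, the conditions read $\theta^d=1$, $\alpha^e=-1/\theta$, and
there are exactly $de$ lines. The type $14|23$ is symmetric to $13|24$.

The total is at most $e^2+2de+4+2ze$, with equality if $a=b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Fix a presentation of weight $w=w(X)\le d/100$. By~\eqref{eq.smooth}, for each~$i$
one of the monomials $\mu_j$ is divisible by $x_i^{d-1-w}$. These four monomials
are distinct; hence, $w\ge16$ and $d\ge1600$.

A line that is not standard either lies in a coordinate plane or has a one-element
block. By Corollary~\ref{cor.singleton}, it is contained in one of the four
surfaces $x_iQ_i=0$ of degree $3w+2<d$. Therefore, $X$ has at most $4d(3w+2)$ lines
that are not standard.

Assume that $N(X)\ge2.99\,d^2$. Using~\eqref{eq.Z} for two of the matchings, we
obtain for the third one
\[
|Z_\pi|\ge2.99\,d^2-4d(3w+2)-2d^2\ge d(d-h),\qquad h:=\lceil d/100\rceil+12w+8.
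\]
We have $7h\le0.91\,d+63<d$, and Theorem~\ref{th.rigid} gives statement~(3).

Since $2.99\,d^2<3d^2-4d$, statements (1) and~(2) follow from~(3),
Example~\ref{ex.Fermat}, and Lemma~\ref{lem.Yab}.
\qed

\section{Hypersurfaces of higher dimension}\label{S.high}

\subsection{Planes that are not standard}
For $n\ge3$, one extra equation does not suffice to bound the number of planes, so
we use all clusters at once.

\begin{lemma}\label{lem.nonstandard}
Choose coordinates in which $F$ has a presentation of weight $w=w(X)$, and assume
that $d\ge w^n$ and $d>(2n-1)w+1$. Then the number of planes in~$X$ that are not
standard is at most $c_nw^nd^{n-1}$, where $c_n$ depends on~$n$ only.
\end{lemma}

\begin{proof}
Fix the collection $\cI=\{I_1,\dots,I_r\}$ of all blocks, $n\le r\le2n$, and pick a
coordinate $y_\alpha$ in each block~$I_\alpha$. We count the planes on which
$y_1,\dots,y_n$ are independent. This is enough, as the number of ordered
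collections~$\cI$ is bounded in terms of~$n$.

Such a plane is determined by the following data:
\begin{itemize}
\item the ratios $\xi_i=x_i/y_\alpha$ for the other coordinates in each
block~$I_\alpha$, which form a point $\xi\in\C^q$ with $q\le2n-r$;
\item the matrix $A\in\C^p$, $p=n(r-n)$, expressing $y_{n+1},\dots,y_r$ in terms of
$y_1,\dots,y_n$.
\end{itemize}
The coordinates outside the blocks are set to zero. Each pair $(\xi,A)$ defines a
plane, and this map is injective on the open set where no row of~$A$ vanishes.

Let $C$ be an $\cI$-cluster. In $G_C$, substitute $x_i=\xi_iy_\alpha$ or $x_i=0$,
as appropriate. By~\eqref{eq.spread}, the result is a monomial in~$y$ times a
polynomial $H_C(\xi,y)$ of degree at most~$d$ in~$\xi$ and at most
\[
2(n-1)rw+w\le D:=4n^2w
\]
in~$y$. Now, express $y_{n+1},\dots,y_r$ by means of~$A$ and equate to zero the
coefficients of all $H_C$, regarded as polynomials in $y_1,\dots,y_n$. We obtain a
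system of equations of bidegree at most $(d,D)$ in $(\xi,A)$. By
Lemma~\ref{lem.cluster}, the planes that we are counting are solutions. Conversely,
each solution defines a plane in~$X$, since $F=\sum_CG_C$. As $N(X)$ is finite, our
planes are isolated solutions, and Lemma~\ref{lem.Bezout} bounds their number by
$\binom{p+q}{p}d^qD^p$.

If $r>n$, then, up to a factor depending on~$n$, this is at most
\[
d^n(w^n/d)^{r-n}\le w^nd^{n-1}.
\]
If $r=n$ and some coordinate is outside the blocks, then $p=0$ and $q\le n-1$.

In the remaining case, $r=q=n$ and, since $\cI$ is not a matching, there is a block
$\{i\}$. The planes defined by all $\xi\in\C^n$ sweep out a dense subset
of~$\PP^{2n-1}$. Hence, the vanishing of the form $Q_i$ of
Corollary~\ref{cor.singleton} imposes on~$\xi$ a non-trivial equation of degree at
most $\delta=(2n-1)w+1$. By Lemma~\ref{lem.Bezout}(1), there are at most
$\delta d^{n-1}$ such planes.
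\end{proof}

\subsection{Standard planes}
The following analogue of Lemma~\ref{lem.piece} is obtained by counting the
monomials outside an initial ideal, as in the footprint bound of \cite{GH}.

\begin{lemma}\label{lem.footprint}
If $F_s\ne0$ for a matching~$\pi$, then
\[
|Z_\pi|\le d^n-\prod_{\nu=1}^n(d-s_\nu)+n(nd+1)^{n-1}.
\]
\end{lemma}

\begin{proof}
We use the coordinates~$\lambda$ of \S\ref{s.notation}. First, we show that each
function on~$Z_\pi$ is the restriction of a polynomial of degree at most $nd$. Let
$\mathfrak a\subset\mathcal O_{\PP^n}$ be the ideal generated by the
homogenizations of the pieces, so that $\mathfrak a(d)$ is globally generated, and
let $\cJ$ be the multiplier ideal of~$\mathfrak a^n$. By Nadel's vanishing theorem,
$H^1(\PP^n,\cJ(k))=0$ for all $k\ge nd-n$, see \cite[\S\,9.4]{Lazarsfeld}. At a
point of $Z_\pi$ with maximal ideal~$\mathfrak m$, we have
$\cJ\subset\cJ(\mathfrak m^n)=\mathfrak m$, whereas $\cJ$ is trivial on
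$\C^n\smallsetminus Z_\pi$. Thus, the points of $Z_\pi$ are isolated points of the
scheme defined by~$\cJ$, and the assertion follows.

Fix a monomial order refining the degree. Then $|Z_\pi|$ is the number of monomials
$\lambda^b$ outside the initial ideal of the ideal of~$Z_\pi$ and, by the above,
all these monomials have degree at most $nd$. Hence, at most $n(nd+1)^{n-1}$ of
them have a zero exponent.

The leading monomial of a piece $F_{s'}\ne0$ is $\lambda^{s'}$. Therefore, the
initial ideal contains $\lambda^s$ and, by~\eqref{eq.smooth}, a monomial of the
form $\lambda_\nu^{d-1}\lambda_{\nu'}$ for each~$\nu$. If all exponents of
$\lambda^b$ are positive, it follows that $b\in\{0,\dots,d-1\}^n$ and that
$\lambda^b$ is not divisible by~$\lambda^s$. There are $d^n-\prod_\nu(d-s_\nu)$
such vectors~$b$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.high}}\label{proof.high}
Put $\varepsilon:=1/(6n\,2^n)$ and $w:=w(X)$. Choose $C_n$ so large that the
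inequality $d\ge C_nw^n$ implies the hypotheses of Example~\ref{ex.Fermat} and
Lemma~\ref{lem.nonstandard}, as well as
\[
c_nw^nd^{n-1}\le\varepsilon d^n,\qquad n(nd+1)^{n-1}\le\varepsilon d^n.
\]
Assume that $N(X)\ge((2n-1)!!-\varepsilon)d^n$. In view of
Example~\ref{ex.Fermat}, we have to show that $X$ is the Fermat hypersurface.

By Lemma~\ref{lem.nonstandard} and~\eqref{eq.Z}, we have
$|Z_\pi|\ge(1-2\varepsilon)d^n$ for each matching~$\pi$. If $F_s\ne0$,
Lemma~\ref{lem.footprint} gives $\prod_\nu(d-s_\nu)\le3\varepsilon d^n$. All
components $s_\nu$ but the largest one are at most $d/2$; hence,
\[
d-\max_\nu s_\nu\le\eta d,\qquad\eta:=3\cdot2^{n-1}\varepsilon=\frac1{4n}.
\]

Let $x^a$ be a monomial of~$F$, and let $a_i$ be its largest exponent. For
$j\ne i$, choose a matching in which $i$ and $j$ are in distinct pairs. The degree
of~$x^a$ in one of these two pairs is at most $\eta d$, so that $a_j\le\eta d$.
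Thus, $F$ is as in~\eqref{eq.vertices} with $\kappa:=\lfloor(2n-1)\eta d\rfloor$.
Since
\[
2\kappa\le\Bigl(1-\frac1{2n}\Bigr)d<(1-2\varepsilon)d,
\]
Lemma~\ref{lem.ratio} shows that $X_i/X_j$ is invariant under all tori $T_\pi$ with
$\{i,j\}\in\pi$.

As $n\ge3$, there are at least four indices other than $i,j$, and any two of them
form a pair of such a matching. Therefore, these tori generate the group of all
diagonal transformations that scale $x_i$ and $x_j$ equally. It follows that
$X_i/X_j=\varphi_{ij}(x_i/x_j)$ for a rational function $\varphi_{ij}$ of one
variable. For distinct $i,j,k$, we have
\[
\varphi_{ij}(x_i/x_j)\,\varphi_{jk}(x_j/x_k)\,\varphi_{ki}(x_k/x_i)=1.
\]
A zero or pole of the first factor along a hyperplane $x_i=cx_j$, $c\in\C^*$, cannot
be cancelled by the other two. Hence, each $\varphi_{ij}$ is a constant times a
power of its argument, and the same identity shows that all exponents are equal to
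one integer~$e$. Comparing the orders of $X_i$ and $X_j$ along $x_i=0$, we see that
$e\ge d-2\kappa>0$.

Thus, $X_i=c_ix_i^eG$ for some constants $c_i\ne0$ and a rational function~$G$.
Neither the forms $x_i^e$ nor the forms $X_i$ have a common factor, so that $G$ is
constant. Hence, $e=d$ and $X$ is the Fermat hypersurface.
\qed

\end{document}
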